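\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}

\begin{document}

\title{Growth rate of parametric pair production in a three-dimensional trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse breathing of an elongated condensate amplifies pairs of longitudinal quasiparticles, at a rate that is usually computed for a uniform one-dimensional gas. We derive this rate for the three-dimensional cloud, without an ansatz for its transverse profile, to leading order in the breathing amplitude and the trap aspect ratio. For a cylinder, the rate is fixed by the wavevector, the group velocity and the contrast of the \textit{in situ} atom number oscillations. At every density it is strictly smaller than the one-dimensional rate calibrated on the same sidebands. At large gain, the longitudinal trap lowers it further by an offset that is independent of the drive and therefore imitates damping. For a recent experiment we estimate this offset at $0.14$~ms$^{-1}$, as large as the predicted decay rate of the quasiparticles.
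\end{abstract}

\maketitle

\section{Introduction}

A medium whose properties oscillate in time amplifies waves at half the oscillation frequency. This mechanism produces Faraday's ripples on a shaken liquid~\cite{faraday} and may have filled the Universe with particles after inflation~\cite{kofman}. In a Bose-Einstein condensate (BEC) it creates quasiparticles in pairs of opposite momenta~\cite{staliunas,engels,jaskula}, whose entanglement has been observed~\cite{entanglement}.

Gondret \textit{et al.}~\cite{source} measured the growth rate of these pairs in a breathing, cigar-shaped BEC. They found agreement with the Bogoliubov theory of a uniform one-dimensional (1D) gas~\cite{busch,robertson}. Interactions between quasiparticles should reduce the rate by about $0.1$~ms$^{-1}$~\cite{micheli22,micheli24}, and they proposed to look for this reduction. Doing so requires the undamped rate of the real cloud to better than that accuracy, and they left the inclusion of density inhomogeneities open.

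The closest earlier calculation is that of Kagan and Maksimov~\cite{kagan}. They wrote the Bogoliubov equations of a breathing cylinder in scaled variables, as we do, but then averaged them over the radius. The radial structure of the static modes is well known~\cite{zaremba,stringari,tozzo03}, and parametric rates have been expressed through Bogoliubov amplitudes in optical lattices~\cite{tozzo05}. Faraday waves in a longitudinal trap have been simulated~\cite{nicolin,capuzzi} and described by a variational ansatz for individual axial modes~\cite{liao}.

In this work we include both the transverse and the longitudinal inhomogeneity. When the gain is large compared with the longitudinal trap frequency, the late-time growth rate is
\begin{equation}\label{eq:main}
G_{\rm trap}\simeq R\,G^{\rm 1D}-\Gamma_z ,\qquad 0<R<1 .
\end{equation}
Here $G^{\rm 1D}$ is the rate used in Ref.~\cite{source}, and neither $R$ nor $\Gamma_z$ depends on the breathing amplitude. Section~\ref{sec:model} defines the model. Sections~\ref{sec:cyl} and \ref{sec:trap} give $R$ and $\Gamma_z$, and Section~\ref{sec:size} estimates their size. The derivations are in the appendix.

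\section{Setup and model}\label{sec:model}

\textit{Breathing condensate --} We set $\hbar=m=\omega_\perp=1$, where $\omega_\perp$ is the unmodulated transverse frequency. The gas obeys the Gross-Pitaevskii equation with coupling $g=4\pi a_s$, an isotropic transverse trap of frequency $\Omega(t)$, and a longitudinal potential $V=\omega_z^2z^2/2$ with $\omega_z\ll1$. Following Refs.~\cite{kss,pr,kagan}, we write
\begin{equation}
\psi=\sigma^{-1}e^{i\dot\sigma r^2/2\sigma}\,\Phi(\boldsymbol\rho,z,\tau),
\end{equation}
with $\boldsymbol\rho=\mathbf r_\perp/\sigma$, $d\tau=dt/\sigma^2$ and $\ddot\sigma+\Omega^2\sigma=\sigma^{-3}$. This gives exactly
\begin{equation}\label{eq:scaled}
i\partial_\tau\Phi=\Big[\tfrac12(\rho^2-\nabla_\rho^2)+g|\Phi|^2+\sigma^2\big(V-\tfrac12\partial_z^2\big)\Big]\Phi .
\end{equation}

During the hold time $\Omega=1$, and $\sigma^2=\cosh a+\sinh a\cos2t$. Both $t$ and $\tau$ advance by $\pi$ in one period. Growth rates are therefore the same in the two times, and $\sigma^2$ has unit mean in $\tau$. For small $a$ we have $\sigma^2=1+a\cos2\tau+O(a^2)$, so $a$ is the relative modulation of the 1D coupling $g_1\propto\sigma^{-2}$.

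\textit{Quasiparticles --} Let $\phi(\rho)>0$ be the transverse ground state at linear density $n_1=\|\phi\|^2$ and chemical potential $\mu$. Norms and scalar products refer to the transverse plane. With $U=g\phi^2$, define
\begin{equation}
L_-=\tfrac12(\rho^2-\nabla_\rho^2)+U-\mu,\qquad L_+=L_-+2U .
\end{equation}
The operator $L_-$ is nonnegative and its kernel is spanned by $\phi$. A mode of wavevector $k$ has real amplitudes $u(\rho)$ and $v(\rho)$. With $f=u+v$, $h=u-v$ and $\varepsilon=k^2/2$, they satisfy
\begin{equation}\label{eq:bdg}
(L_++\varepsilon)f=\omega h,\quad (L_-+\varepsilon)h=\omega f,\quad \langle f,h\rangle=1 .
\end{equation}
The sidebands belong to the lowest branch, at the wavevector where $\omega=1$. We write $v_g=d\omega/dk$ for their group velocity.

\textit{Approximations --} Like Ref.~\cite{source}, we linearize about the condensate and work to first order in $a$. In the trap we use the local density background, in which $\mu$ becomes $\mu_0-V(z)$.

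We also assume that no higher axisymmetric branch has frequency exactly $3$ at the resonant wavevector. Appendix~\ref{app:limits} checks this at weak and at strong coupling. If it fails at some density, the rate of the cylinder given below remains an upper bound.

\section{Growth rate of a cylindrical condensate}\label{sec:cyl}

\textit{General expression --} For $V=0$, the resonant population grows as $n_k+\frac12=(n_k^{\rm in}+\frac12)\cosh Gt$, where (Appendix~\ref{app:env})
\begin{equation}\label{eq:G}
G=2a\varepsilon\,|\langle u,v\rangle|=a\varepsilon\,\langle f,Uh\rangle .
\end{equation}
This holds throughout the crossover from the 1D mean-field regime to the Thomas-Fermi regime.

The rate can be written in terms of observables. The number of atoms with longitudinal momentum $k$ contains the terms $(\|u\|^2+\|v\|^2)n_k+2\langle u,v\rangle\,{\rm Re}\langle\hat b_k\hat b_{-k}\rangle$, where $\hat b_k$ annihilates a quasiparticle. At large population it oscillates with contrast
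\begin{equation}
A^{\rm inst}=\frac{2|\langle u,v\rangle|}{\|u\|^2+\|v\|^2}.
\end{equation}
This is the contrast seen after a sudden removal of the interactions, and it differs from that seen after an ordinary trap release~\cite{source}. Since $v_g=k(\|u\|^2+\|v\|^2)$, Eq.~\eqref{eq:G} becomes
\begin{equation}\label{eq:contrast}
G=\frac a2\,k\,v_g\,A^{\rm inst}.
\end{equation}
The growth and the oscillation of the sidebands are thus tied together by a relation in which the density profile does not appear.

\textit{Comparison with the 1D rate --} The 1D prediction is $(a/2)\,\omega/(1+k^2\xi^2/4)$~\cite{busch}. In Ref.~\cite{source}, the healing length $\xi$ is chosen so that $\omega^2=\varepsilon^2+2\varepsilon/\xi^2$ passes through the observed sidebands. At $\omega=1$ this gives
\begin{equation}\label{eq:G1D}
G^{\rm 1D}=\frac a2(1-\varepsilon^2).
\end{equation}
This calibration does not absorb the transverse structure. Appendix~\ref{app:modes} proves the identity
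\begin{equation}\label{eq:deficit}
G^{\rm 1D}-G=\frac a2\Big[(1+\varepsilon^2)\langle h,L_-h\rangle+\varepsilon\|L_-h\|^2\Big]
\end{equation}
and shows that both $G$ and the right-hand side are strictly positive. Hence $R=G/G^{\rm 1D}$ lies strictly between $0$ and $1$ at every density. The deficit arises because the phase fluctuation $h/\phi$ varies across the cloud.

\textit{Bounds from spectroscopy --} Let $Z$ be the share of the $f$-sum rule carried by the lowest branch at the resonant wavevector. Then
\begin{equation}\label{eq:bounds}
2Z-kv_g\;\le\;\frac{2G}{a}\;\le\;\sqrt{k^2v_g^2-4\varepsilon^2}.
\end{equation}
Both bounds can be obtained from Bragg spectra of the undriven gas, and both reduce to Eq.~\eqref{eq:G1D} in the 1D model.

\textit{Limiting values --} At the two ends of the crossover we find (Appendix~\ref{app:limits})
\begin{equation}\label{eq:limits}
R\simeq\begin{cases}1-\big(1-3\ln\tfrac43\big)\,n_1a_s, & n_1a_s\ll1,\\[2pt] 0.905, & n_1a_s\gg1,\end{cases}
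\end{equation}
where $1-3\ln\frac43\approx0.137$. The error of the 1D formula does not vanish in the hydrodynamic limit, because the resonant wavelength remains proportional to the radius of the cloud.

\section{Growth rate in the longitudinal trap}\label{sec:trap}

\textit{Envelope equations --} In the trap, each position has its own resonant wavevector $k(z)$, group velocity $v_g(z)$ and rate $G(z)$. We introduce the travel time $s=\int_0^z dz'/v_g$ and set $\kappa(s)=G/2$. Let $X$ be the amplitude of the right-moving wave and $Y$ the conjugate amplitude of the left-moving one. Appendix~\ref{app:env} derives
\begin{equation}\label{eq:env}
(\partial_\tau+\partial_s)X=\kappa Y,\qquad(\partial_\tau-\partial_s)Y=\kappa X .
\end{equation}
Equations of this form are familiar from backward-wave parametric oscillators~\cite{kroll,bobroff}, and their normal modes solve a Zakharov-Shabat problem~\cite{zs}.

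We set $\kappa=0$ outside the cloud and let the waves escape. This neglects their return from the turning points. At large gain the fastest mode is confined to the center and is exponentially small at the edges.

\textit{Results --} Suppose that $G(z)$ has a unique, nondegenerate maximum $G_0$ at the center. Restoring the mass, define
\begin{equation}\label{eq:Gamma}
\Gamma_z=v_g\sqrt{-\frac{\partial_z^2G}{G}}=\omega_z\sqrt{mv_g^2\,\frac{\partial\ln G}{\partial\mu}},
\end{equation}
where all quantities are taken at $z=0$. Since $G\propto a$, the rate $\Gamma_z$ is independent of $a$.

Let $G_{\rm trap}$ be the growth rate of the population in the fastest mode of Eq.~\eqref{eq:env}. Appendix~\ref{app:fast} proves three statements.

(i) Whenever a growing mode exists, the largest growth rate is attained by a real exponent, and $G_{\rm trap}<G_0$.

(ii) For a fixed density profile and $G_0/\Gamma_z\to\infty$,
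\begin{equation}\label{eq:offset}
G_{\rm trap}=G_0-\Gamma_z+O(\Gamma_z^2/G_0).
\end{equation}
With $G_0=RG^{\rm 1D}$, this is Eq.~\eqref{eq:main}.

(iii) Suppose that $\ell=\partial\ln G/\partial\mu$ is positive, and that $\ell$ and $v_g^2\ell$ are nonincreasing in $\mu$. Then $G_{\rm trap}\le G_0-\Gamma_z$ for every $G_0>\Gamma_z$, and no mode grows if $G_0\le\Gamma_z$.

The offset has a simple origin. A narrow wave packet stays where the gain is highest, but it contains detuned wavevectors. A broad packet is well tuned, but it extends into regions of lower gain. The best compromise costs $\Gamma_z$, whatever the strength of the drive.

\textit{Finite times --} Several modes contribute before $t\sim1/\Gamma_z$. To leading order for $G_0\gg\Gamma_z$ and $G_0t\gg1$, the total population $N$ of one sideband and its peak occupation $n_{\rm peak}$ per phase-space cell are
\begin{equation}\label{eq:finite}
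N\simeq\frac{(n^{\rm in}_k+\frac12)\,e^{G_0t}}{4\sinh\Gamma_zt},\qquad
n_{\rm peak}\simeq\frac{(n^{\rm in}_k+\frac12)\,e^{G_0t}}{2\cosh\Gamma_zt}.
\end{equation}
Their logarithmic slopes fall short of $G_0$ by $\Gamma_z\coth\Gamma_zt$ and $\Gamma_z\tanh\Gamma_zt$ respectively.

\section{Size of the corrections}\label{sec:size}

\textit{Closed form for the offset --} To estimate $\Gamma_z$, we use the 1D dispersion relation and neglect the density dependence of $R$. We take the crossover equation of state $\mu=\sqrt{1+4n_1a_s}$~\cite{gerbier}, for which the sound speed obeys $c^2=(\mu^2-1)/2\mu$. The resonance condition $\varepsilon^2+2\varepsilon c^2=1$ then gives $\varepsilon=1/\mu$, so that
\begin{equation}
v_g^2=\frac{(1+\varepsilon^2)^2}{2\varepsilon},\qquad \ell=\frac{2\varepsilon^3}{1-\varepsilon^2}.
\end{equation}
The hypotheses of statement (iii) hold at every density in this approximation, and
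\begin{equation}\label{eq:closed}
\Gamma_z\simeq\omega_z\,\frac{\varepsilon(1+\varepsilon^2)}{\sqrt{1-\varepsilon^2}} .
\end{equation}
The offset vanishes as $\varepsilon\to0$. This is consistent with the hydrodynamic simulations of Ref.~\cite{capuzzi}, which were well described by an infinite cylinder.

\textit{Numerical estimates --} Reference~\cite{source} has $\omega_z/2\pi=40$~Hz. Its 1D calibration gives a contrast $(1-\varepsilon^2)/(1+\varepsilon^2)\approx0.7$, which corresponds to $\varepsilon\approx0.42$ and $n_1a_s\approx1.2$. We obtain
\begin{equation}
\Gamma_z\approx0.54\,\omega_z\approx0.14~{\rm ms}^{-1}.
\end{equation}
At $t=4$~ms, the two slopes of Eq.~\eqref{eq:finite} are reduced by about $0.27$ and $0.07$~ms$^{-1}$.

We have not solved Eq.~\eqref{eq:bdg} at this density. As a rough guide only, the interpolation $1/(1-R)\approx1/(0.137\,n_1a_s)+1/0.095$ between the limits~\eqref{eq:limits} gives $R\approx0.94$.

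\textit{Consequence for damping measurements --} A uniform decay rate $\Gamma_d$ of the population subtracts from $G_{\rm trap}$. A plot of the late-time rate against $G^{\rm 1D}$ then has slope $R$ and intercept $-(\Gamma_z+\Gamma_d)$. Varying the drive cannot separate the last two terms, and for these parameters they are comparable. They can be separated by varying $\omega_z$ at fixed central density, or by varying the temperature, to which the predicted $\Gamma_d$ is proportional~\cite{micheli22,micheli24}.

\section{Conclusion}

We have extended the theory of the parametric growth rate from the uniform 1D gas to the trapped three-dimensional cloud. Both inhomogeneities lower the rate. The transverse one multiplies it by a factor that is strictly below one, and the longitudinal one subtracts an offset of order $\omega_z$. The data of Ref.~\cite{source} do not resolve shifts of $0.1$~ms$^{-1}$, but a measurement of quasiparticle decay would have to. A box potential would remove $\Gamma_z$ and leave $R$ in place.

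Our treatment omits higher orders in $a$, which may matter for the strongest drives, and any transverse anisotropy. A fit to counts in a particular velocity window would also require the sideband line shape after release, which we have not computed.

\appendix
\section{Derivations}

\subsection{Transverse modes}\label{app:modes}

For $\varepsilon>0$, the inverses of $L_\pm+\varepsilon$ are compact and have strictly positive kernels. We apply the Perron-Frobenius theorem to
\begin{equation}
h=\omega^2(L_-+\varepsilon)^{-1}(L_++\varepsilon)^{-1}h .
\end{equation}
It shows that the lowest frequency is simple and that $f,h>0$. Differentiating Eqs.~\eqref{eq:bdg} in $\varepsilon$, and projecting them on $f$ and $h$ respectively, gives
\begin{equation}\label{eq:HF}
\frac{d\omega}{d\varepsilon}=\tfrac12\big(\|f\|^2+\|h\|^2\big)=\|u\|^2+\|v\|^2 .
\end{equation}
The branch is therefore increasing and the resonant $k>0$ is unique. From now on $\omega=1$.

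Project the first of Eqs.~\eqref{eq:bdg} on $h$, the second on $f$, and subtract. This gives
\begin{equation}\label{eq:uv}
-4\langle u,v\rangle=\|h\|^2-\|f\|^2=2\langle f,Uh\rangle>0 .
\end{equation}
The two forms of Eq.~\eqref{eq:G} are thus equal and positive, and
\begin{equation}\label{eq:pm}
\frac{2G}{a}=\varepsilon\big(\|h\|^2-\|f\|^2\big),\quad kv_g=\varepsilon\big(\|h\|^2+\|f\|^2\big).
\end{equation}

\textit{The deficit --} Put $\chi=L_-h$ and $T=\langle h,\chi\rangle\ge0$. The second of Eqs.~\eqref{eq:bdg} reads $f=\chi+\varepsilon h$. Its scalar product with $h$ and its squared norm give
\begin{equation}
\varepsilon\|h\|^2=1-T,\qquad \|f\|^2=\|\chi\|^2+\varepsilon T+\varepsilon .
\end{equation}
Inserting these in Eq.~\eqref{eq:pm} yields Eq.~\eqref{eq:deficit}.

The deficit can vanish only if $\chi=0$. In that case $h$ and $f$ are both proportional to $\phi$, and the first of Eqs.~\eqref{eq:bdg} requires $U\phi\propto\phi$. This is impossible, since $U$ is positive and decays at infinity.

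\textit{The bounds --} The Cauchy-Schwarz inequality gives $\|f\|\,\|h\|\ge1$. With Eq.~\eqref{eq:pm}, this is the upper bound in Eq.~\eqref{eq:bounds}.

The density matrix element of the mode is $\langle\phi,f\rangle$ and the $f$-sum is $n_1\varepsilon$, so $Z=\langle\phi,f\rangle^2/n_1\varepsilon$. Since $L_-\phi=0$, we have $\langle\phi,f\rangle=\varepsilon\langle\phi,h\rangle$, and hence $Z\le\varepsilon\|h\|^2$. The lower bound follows from $2G/a=2\varepsilon\|h\|^2-kv_g$.

\subsection{Modulation and propagation}\label{app:env}

\textit{Background --} Let $\beta=\int^\tau(\sigma^2-1)\,d\tau'$, which is periodic and of order $a$. The function
\begin{equation}
\phi(\rho;\mu_0-V)\,e^{-i\mu_0\tau-iV\beta}
\end{equation}
solves Eq.~\eqref{eq:scaled} except for the $\partial_z^2$ term, which is $O(\omega_z^2)$ in the bulk. Removing the same phase from the fluctuation $\delta\Phi$ replaces $\partial_z$ by $\partial_z-i\beta V'$, a change of order $a\omega_z$. Our local density approximation consists of dropping these second-order terms. They are absent when $V=0$.

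The doublet $\Psi=(\delta\Phi,\delta\Phi^*)^T$ then obeys
\begin{equation}\label{eq:lin}
i\eta\,\partial_\tau\Psi=\Big(\mathcal L-\frac{\sigma^2}{2}\partial_z^2\Big)\Psi,\quad
\mathcal L=\begin{pmatrix}L_-+U&U\\U&L_-+U\end{pmatrix},
\end{equation}
with $\eta={\rm diag}(1,-1)$. The operator $\mathcal L$ depends slowly on $z$. It is nonnegative, being unitarily equivalent to ${\rm diag}(L_+,L_-)$.

\textit{Expansion --} The local modes $w=(u,v)^T$ and $\bar w=(v,u)^T$ satisfy $(\mathcal L+\varepsilon)w=\eta w$ and $(\mathcal L+\varepsilon)\bar w=-\eta\bar w$. We take
\begin{equation}
\Psi_0=Cwe^{-i\tau}+C^*\bar we^{i\tau},\quad C=\alpha_+e^{iS}+\alpha_-e^{-iS},
\end{equation}
with $S'=k(z)$ and slowly varying envelopes $\alpha_\pm$. This solves Eq.~\eqref{eq:lin} at zeroth order. We add a correction $\Psi_1$ of first order in $a$ and $\omega_z$. Its component along $e^{iS-i\tau}$ must satisfy
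\begin{multline}
(\mathcal L+\varepsilon-\eta)\Psi_1=i\eta w\,\partial_\tau\alpha_+\\+i\big(k\partial_z+\tfrac12k'\big)(\alpha_+w)-\tfrac12a\varepsilon\,\alpha_-^*\bar w .
\end{multline}
The operator on the left is self-adjoint with kernel $w$, so the right-hand side must be orthogonal to $w$. We have $\langle w,\eta w\rangle=1$ and $\langle w,\bar w\rangle=2\langle u,v\rangle$, and Eq.~\eqref{eq:HF} gives $k\|w\|^2=v_g$. This condition and its counterpart for $e^{-iS-i\tau}$ therefore read
\begin{equation}
\big(\partial_\tau\pm v_g\partial_z\pm\tfrac12v_g'\big)\alpha_\pm=i\kappa\,\alpha_\mp^*,\quad\kappa=-a\varepsilon\langle u,v\rangle .
\end{equation}
Setting $X=\sqrt{v_g}\,\alpha_+$ and $Y=i\sqrt{v_g}\,\alpha_-^*$ gives Eq.~\eqref{eq:env}.

The equations are linear, so they also hold for the operators. For $V=0$ they describe two-mode squeezing with parameter $\kappa\tau$, which gives Eq.~\eqref{eq:G}.

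Up to complex conjugation, the only other first-order terms oscillate as $e^{\pm iS-3i\tau}$. They are removed by inverting $\mathcal L+\varepsilon-3\eta$, which the nonresonance assumption allows. If that assumption fails in a cylinder, the additional resonant terms only transfer quasiparticles between branches. Pair creation needs two frequencies that sum to $2$, and it remains confined to the lowest branch. The total population then grows at most at the rate~\eqref{eq:G}.

\textit{Error --} For smooth envelopes supported inside the cloud, $\Psi_0+\Psi_1$ solves Eq.~\eqref{eq:lin} up to a relative residual $O[(a+\omega_z)^2]$. Consider the energy
\begin{equation}
E=\int dz\,\Big[\langle\Psi,\mathcal L\Psi\rangle+\frac{\sigma^2}{2}\|\partial_z\Psi\|^2\Big].
\end{equation}
For a solution of Eq.~\eqref{eq:lin}, $E$ changes only through $\sigma$. Since $\mathcal L\ge0$, we have $|\partial_\tau E|\le|\partial_\tau\ln\sigma^2|\,E$. The propagator is thus bounded by $e^{O(a)\tau}$ in the norm $\sqrt E$.

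Duhamel's formula now bounds the relative error of $\Psi_0$ by $O(a+\omega_z)$. This holds for times of order $1/(a+\omega_z)$, as long as the envelopes stay inside the cloud.

\subsection{Weak and strong coupling}\label{app:limits}

\textit{Weak coupling --} Let $\mu_1=2n_1a_s\ll1$, so that $U\simeq2\mu_1e^{-\rho^2}$. The radial oscillator states $|j\rangle$ have excitation energy $2j$ and Laguerre wavefunctions, which give $\langle j|U|0\rangle=2^{-j}\mu_1$ and $\langle1|U|1\rangle=\mu_1/2$. The two lowest frequencies are $\varepsilon+\mu_1$ and $2+\varepsilon$ to first order. At resonance $\varepsilon\simeq1-\mu_1$, so the excited branches lie at $3-\mu_1$, near $5$, and above. The nonresonance assumption holds.

Applying $L_++\varepsilon$ to $\chi=f-\varepsilon h$ gives the exact equation
\begin{equation}
(L_++2\varepsilon)\chi=(1-\varepsilon^2-2\varepsilon U)h .
\end{equation}
At lowest order $h=|0\rangle$. Hence $\chi_j=-2^{-j}\mu_1/(j+1)$ for $j\ge1$, and $T=\sum_j\chi_j^2/2j$. The bracket in Eq.~\eqref{eq:deficit} becomes
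\begin{equation}
\mu_1^2\sum_{j\ge1}\frac{4^{-j}}{j(j+1)}=\mu_1^2\big(1-3\ln\tfrac43\big).
\end{equation}
Dividing by $1-\varepsilon^2\simeq2\mu_1$ gives the first line of Eq.~\eqref{eq:limits}.

\textit{Strong coupling --} Here we use the standard hydrodynamic limit~\cite{zaremba,stringari}, in which $L_++\varepsilon\to2U$ and $U=\mu-\rho^2/2$. Both $\varepsilon$ and $\|f\|/\|h\|$ are negligible, so Eq.~\eqref{eq:pm} gives $R=kv_g$. With $\theta=h/\phi$, $x=1-\rho^2/\mu$ and $K=\mu k^2/2$, Eqs.~\eqref{eq:bdg} reduce to
\begin{equation}
-2\partial_x\big[(1-x^2)\partial_x\theta\big]+K(1+x)\theta=\omega^2\theta .
\end{equation}
At $K=0$ the eigenfunctions are Legendre polynomials, with eigenvalues $0,4,12,\dots$. The first two squared matrix elements of $x$ between successive normalized polynomials are $1/3$ and $4/15$. Perturbation theory gives
\begin{equation}
\omega^2=K-\frac{K^2}{12}+\frac{11K^4}{8640}+O(K^6).
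\end{equation}
At this order, $\omega=1$ requires $K=1.099$, and $R=K\,d\omega^2/dK=0.905$. The next two branches have $\omega^2\le4+2K<9$ and $\omega^2\ge12$, so the nonresonance assumption again holds.

\subsection{Fastest mode in the trap}\label{app:fast}

We look for decaying solutions of Eq.~\eqref{eq:env} proportional to $e^{\lambda\tau}$, with ${\rm Re}\,\lambda>0$. Their population grows at the rate $2\,{\rm Re}\,\lambda$. We write $\kappa_0=G_0/2$.

\textit{Statement (i) --} The reality of such exponents for single-lobe profiles is due to Klaus and Shaw~\cite{klaus}. We need it only for the leading one, and give a direct argument. Let $\mathcal T_\lambda$ be the Hilbert-Schmidt operator with kernel
\begin{equation}
\sqrt{\kappa(s)}\,e^{-\lambda(s-s')}\sqrt{\kappa(s')}\quad\text{for }s>s',
\end{equation}
and zero otherwise. Integrating Eq.~\eqref{eq:env} gives $\sqrt\kappa X=\mathcal T_\lambda\sqrt\kappa Y$ and $\sqrt\kappa Y=\mathcal T_\lambda^{T}\sqrt\kappa X$. A mode therefore requires $\|\mathcal T_\lambda\|\ge1$. Taking the modulus of the kernel shows that $\|\mathcal T_{{\rm Re}\,\lambda}\|\ge1$.

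For real $\lambda$ the kernel is nonnegative. Its norm is continuous, decreases strictly to zero as $\lambda$ grows, and is nondecreasing in $\kappa$. There is thus a unique $\lambda_*\ge{\rm Re}\,\lambda$ with $\|\mathcal T_{\lambda_*}\|=1$, and the corresponding singular vectors form a mode. Hence $G_{\rm trap}=2\lambda_*$, and this rate is nondecreasing in $\kappa$.

For real $\lambda$, set $P=X+Y$ and $Q=X-Y$. Then $Q=-P'/(\lambda+\kappa)$ and
\begin{equation}\label{eq:SL}
\Big(\frac{P'}{\lambda+\kappa}\Big)'+(\kappa-\lambda)P=0 .
\end{equation}
Multiplying by $P$ and integrating, we find that a mode satisfies
\begin{equation}\label{eq:form}
F_\lambda[P]\equiv\int ds\Big[(\kappa-\lambda)P^2-\frac{P'^2}{\lambda+\kappa}\Big]=0 .
\end{equation}
This forces $\lambda_*<\kappa_0$.

\textit{Statement (ii) --} Since $\lambda_*+\kappa<2\kappa_0$, Eq.~\eqref{eq:form} shows that $\kappa_0-\lambda_*$ is at least the ground state energy of
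\begin{equation}
H=-\frac{\partial_s^2}{2\kappa_0}+\kappa_0-\kappa(s).
\end{equation}
The potential has a unique nondegenerate minimum, near which it equals $\kappa_0[\Gamma_z^2s^2/2+O(\Gamma_z^4s^4)]$. By the harmonic approximation theorem~\cite{simon}, the ground state energy is $\Gamma_z/2+O(\Gamma_z^2/\kappa_0)$ for large $\kappa_0$. This bounds $\lambda_*$ from above.

For the lower bound, take the normalized Gaussian $P\propto e^{-\kappa_0\Gamma_zs^2/2}$. For $\lambda=\kappa_0-O(\Gamma_z)$, each of the integrals $\int(\kappa_0-\kappa)P^2$ and $\int P'^2/(\lambda+\kappa)$ equals $\Gamma_z/4+O(\Gamma_z^2/\kappa_0)$. Hence $F_{\lambda_1}[P]>0$ at
\begin{equation}
\lambda_1=\kappa_0-\Gamma_z/2-M\Gamma_z^2/\kappa_0,
\end{equation}
for a sufficiently large constant $M$.

The supremum of $F_\lambda$ over normalized functions is continuous in $\lambda$ and is nonpositive at $\kappa_0$. It therefore vanishes at some $\lambda>\lambda_1$. The essential spectrum of the operator in Eq.~\eqref{eq:SL} is $(-\infty,-\lambda]$, so zero is then an eigenvalue and a mode exists. Thus $\lambda_*>\lambda_1$, which proves Eq.~\eqref{eq:offset}.

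\textit{Statement (iii) --} Inside the cloud, write $G=G_0\,{\rm sech}\,y(s)$ for $s>0$. Differentiation gives $y'\tanh y=v_g\ell\,\omega_z^2z$. Since $\ell$ does not decrease away from the center,
\begin{equation}
\tanh^2y=1-\frac{G^2}{G_0^2}\le2\ln\frac{G_0}{G}\le\ell\,\omega_z^2z^2 .
\end{equation}
It follows that $y'\ge\omega_zv_g\sqrt\ell\ge\Gamma_z$. Therefore $\kappa\le\kappa_0\,{\rm sech}(\Gamma_zs)$ everywhere.

The sech profile is the solvable case of Satsuma and Yajima~\cite{satsuma}. For $\kappa_0>\Gamma_z/2$, substitution shows that it has the mode
\begin{equation}
X,Y=e^{\pm\Gamma_zs/2}\,{\rm sech}^{\kappa_0/\Gamma_z}(\Gamma_zs),\qquad\lambda=\kappa_0-\Gamma_z/2 .
\end{equation}
This mode is positive, so Schur's test gives $\|\mathcal T_\lambda\|=1$ and it is the fastest one. Monotonicity in $\kappa$ then gives $G_{\rm trap}\le G_0-\Gamma_z$. If $G_0\le\Gamma_z$, comparison with sech profiles of height just above $\Gamma_z/2$ excludes every positive exponent.

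\textit{Finite times --} This last step is a leading-order asymptotic calculation, for which we give no error bound. Equation~\eqref{eq:env} is equivalent to $\partial_\tau P=\kappa P-Q'$ and $\partial_\tau Q=-\kappa Q-P'$. For $G_0\gg\Gamma_z$ and $G_0t\gg1$, the growing solution has $Q\simeq-P'/2\kappa_0$. Then $\partial_\tau P\simeq(\kappa_0-H)P$, where $H$ is an oscillator of frequency $\Gamma_z$.

Initially $X$ and $Y$ are uncorrelated, each with symmetrized occupation $n_k^{\rm in}+\frac12$. Since $X\simeq P/2$, the one-body density matrix of a sideband is
\begin{equation}
\tfrac12\big(n_k^{\rm in}+\tfrac12\big)\,e^{G_0t}\,e^{-2tH}.
\end{equation}
The trace of $e^{-2tH}$ is $1/(2\sinh\Gamma_zt)$, and its Weyl symbol at the origin is $1/\cosh\Gamma_zt$. These give Eq.~\eqref{eq:finite}.

\end{document}
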